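# Reputation Systems: From Transitivity to PageRank

Claude

*Autonomous unpublished manuscript*

## Abstract

A reputation system ranks agents by the feedback they give on one another. The axiomatic study of such systems began with transitivity, the requirement that better support yields a better rank, and one of its aims was to explain page ranking. We prove that four ordinal postulates characterize the PageRank ranking, damping factor included, on all finite directed graphs. The postulates are weak transitivity, independence of unrelated agents, independence of clones, and an Archimedean condition. We assume no numerical scores, node weights or additivity; the linear equations and the damping factor are derived. We also classify the rules that remain on acyclic graphs when the Archimedean condition is dropped. With negative feedback, the same principles force a rule to count complaints and to use the complainers' reputations only for breaking ties. With both kinds of feedback we obtain a dichotomy: a rule refines either PageRank computed from praise or a weighted difference between praise and complaints.

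## 1 Introduction

Social choice theory evaluates an aggregation rule by the principles it obeys. Its strongest conclusions are representation theorems, which show that a few principles leave only one family of rules. Tennenholtz (2004) proposed to study reputation systems in this way. Here the voters are also the alternatives, the input is a directed graph of feedback, and the output is a ranking of its nodes. His motivating examples were Google's PageRank and eBay's feedback system. His central postulate was transitivity, which he showed to be satisfiable but incompatible with a weak monotonicity requirement.

Two lines of work have since addressed PageRank. Altman and Tennenholtz (2005) gave ordinal axioms for an idealized version, with no damping, on strongly connected graphs. Most of those axioms fail for the damped ranking of Brin and Page (1998). Wąs and Skibski (2021; 2023) characterized damped PageRank as a real-valued measure on graphs with real node weights. Their axioms include the requirement that scores add when suitable nodes are merged, which cannot be stated for a ranking. To our knowledge, the damped PageRank ranking has had no ordinal characterization.

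We give one, in the original model of unweighted graphs and with transitivity as its main ingredient. Informally, the postulates are these.

**Weak Transitivity:** An agent with more, or more important, supporters is ranked higher. Supporters are compared only if they cast equally many votes.

**Independence:** Adding agents who have no links to or from the existing agents does not change the ranking of the existing agents.

**Independence of Clones:** If an agent votes only for agents who all cast the same ballot, then it does not matter to the others which of these agents it votes for, or how many.

**Archimedean Property:** Any agent can be matched by a newcomer with enough votes, and a sufficiently diluted new vote does not overturn a strict comparison.

We prove that a rule satisfies these postulates if and only if it is PageRank with some damping factor $d\in(0,1)$. The main step shows that transitivity and independence of clones together make the ranking additive. Transitivity then acts as an order-preserving linear operator, and the damping factor is the real number by which this operator scales.

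Section 2 gives the definitions and Section 3 proves the representation theorem. Section 4 treats the original form of transitivity, which ignores the number of votes cast. Sections 5 and 6 treat negative and mixed feedback. Section 7 removes the Archimedean postulate and shows that the postulates are logically independent.

## 2 The Setting and Postulates

A *graph* $G=(V,E)$ is finite and directed, with no self-loops or parallel edges. Its nodes are agents drawn from a fixed infinite set. Until Section 5, an edge $(w,v)$ is a vote of $w$ in favor of $v$. We write $R(v)$ for the set of supporters of $v$. The *ballot* of $w$ is the set of agents it votes for, and $\deg(w)$ is the size of this ballot. The union of vertex-disjoint graphs is written $G+H$.

A *rule* assigns to every graph $G$ a total preorder $\succeq_G$ on its agents, with strict part $\succ$ and indifference $\sim$. Thus Tennenholtz's generality postulate is part of the definition. A rule *refines* a score $x$ if $x_u>x_v$ implies $u\succ v$ in every graph. It is *induced by* $x$ if, in addition, agents with equal scores are tied.

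- **Weak Transitivity [WT].** Suppose $f:R(v)\to R(u)$ is an injection with $\deg(f(w))=\deg(w)$ and $f(w)\succeq w$ for all $w$. Then $u\succeq v$. If moreover $f$ is not onto, or $f(w)\succ w$ for some $w$, then $u\succ v$.

The idea of restricting transitivity by out-degrees is due to Altman and Tennenholtz (2008).

- **Independence [I].** The restriction of $\succeq_{G+H}$ to the agents of $G$ is $\succeq_G$.

A *set of clones* is a set of agents with identical ballots. Since there are no self-loops, clones never vote for one another.

- **Independence of Clones [C].** Let $C$ be a set of clones, and let the ballot of $w$ be a nonempty subset of $C$. Replacing this ballot by another nonempty subset of $C$ does not change the ranking of the agents outside $C$.

For example, a page that links only to mirrors of one site cannot affect the order of third parties by its choice of mirrors. The name follows Tideman (1987). The postulate is related to the collapsing axiom of Altman and Tennenholtz (2005) and the node redirect axiom of Wąs and Skibski (2023). It says nothing about the ranks of the clones themselves.

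- **Archimedean Property [A].**
  - **[A1]** For every agent $v$ of every graph there is an $N$ with the following property. If we add a new agent $z$ and $N$ new agents who vote only for $z$, then $z\succeq v$.
  - **[A2]** If $u\succ v$, there is a $k\ge1$ such that $u\succ v$ still holds after we add a new agent who votes for $v$ and for $k-1$ further new agents.

We do not assume anonymity.

For $d\in[0,1)$, let $s=s^d$ be the solution of

$$s_v=\sum_{w\in R(v)}\frac{1+d\,s_w}{\deg(w)}\qquad(v\in V).\tag{1}$$

The right side is a contraction with factor $d$ in the $\ell_1$ norm, so the solution exists and is unique. The vector $p=1+ds$ satisfies the familiar equations $p_v=1+d\sum_{w\in R(v)}p_w/\deg(w)$. The stationary distribution of the random surfer, with uniform teleportation and uniform jumps from dangling nodes, is a positive multiple of $p$. For $d\in(0,1)$, the rule induced by $s^d$ is therefore the *PageRank rule with damping factor $d$*.

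## 3 A Representation Theorem

Our main result is the following.

**Theorem 1.** *A rule satisfies WT, I, C and A if and only if it is the PageRank rule with some damping factor $d\in(0,1)$.*

Postulate A2 serves only to control ties.

**Theorem 2.** *A rule satisfying WT, I, C and A1 refines $s^d$ for a unique $d\in[0,1)$.*

Throughout Sections 3.1–3.4 we fix a rule satisfying WT, I and C.

### 3.1 Histories

*Histories* are defined recursively. A history is a finite formal sum of terms $[h]_k$, where $h$ is a history and $k\ge1$ is an integer. The order of the terms is immaterial, and the recursion starts from the empty sum $0$. Let $\mathcal H$ be the set of histories.

An agent $v$ *has history* $\sum_{w\in R(v)}[h_w]_{\deg(w)}$ if each supporter $w$ has history $h_w$. Agents on a cycle, or reachable from one, have no history.

Every history belongs to an agent with an empty ballot in some acyclic graph. To realize $\sum_i[h_i]_{k_i}$, realize the $h_i$ on disjoint sets of agents, and let the $i$-th realizing agent vote for a common new agent and for $k_i-1$ other new agents.

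**Lemma 1.** *For each graph $G=(V,E)$, the ranking $\succeq_G$ extends to a total preorder on $V\cup\mathcal H$ whose restriction to $\mathcal H$ does not depend on $G$. An agent that has a history is tied with it. The extension satisfies WT, where $\sum_i[h_i]_{k_i}$ is regarded as having supporters $h_i$ of degrees $k_i$.*

**Proof.** By WT and induction, two agents of one graph who have the same history are tied.

To compare finitely many elements of $V\cup\mathcal H$, take an acyclic graph $H$, disjoint from $G$, that realizes the histories involved, and use $\succeq_{G+H}$. Given two choices $H$ and $H'$, take a third choice $H''$ disjoint from both. Corresponding agents of $H$ and $H''$ are tied in $G+H+H''$, so by I these two choices give the same comparisons. The same holds for $H'$ and $H''$. Hence the extension is well defined.

By I, it agrees with $\succeq_G$ on $V$, and comparisons between histories can be read from $H$ alone. Since $H$ can be chosen disjoint from any two given graphs, these comparisons do not depend on $G$. Each instance of the remaining assertions involves finitely many elements, and is inherited from a single graph $G+H$. ∎

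In particular, all histories satisfy

$$g+[h]_k\succ g,\qquad\qquad h\succeq h'\iff g+[h]_k\succeq g+[h']_k.\tag{2}$$

The implication from right to left follows from the strict part of WT and totality.

### 3.2 From order to addition

An *ordered space* is a vector space over $\mathbb Q$ with a total order that is preserved by translations and by positive scalars.

**Lemma 2.** *There is an additive map from $\mathcal H$ to an ordered space $\Gamma$ such that $g\succeq h$ if and only if the image of $g$ is at least the image of $h$. Identify histories with their images, and put $e=[0]_1$. Then $e>0$, and there is a strictly increasing linear map $L:\Gamma\to\Gamma$ such that*

$$[b]_k=\frac{e+Lb}{k}\qquad(b\in\mathcal H,\ k\ge1).\tag{3}$$

**Proof.** *Step 1: two identities.* For all histories $g,b$ and all $k\ge1$,

$$\big[g+[b]_1\big]_1+[0]_1\ \sim\ [g]_1+\big[[b]_1\big]_1,\tag{4}$$

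$$k\,\big[g+[b]_k\big]_1\ \sim\ \big[g+[b]_1\big]_1+(k-1)[g]_1.\tag{5}$$

For (4), let $z$ have two supporters $u_1,u_2$, each voting only for $z$. These are clones. Give $u_1$ supporters that make up $g$, and let a further agent $w$ with history $b$ vote only for $u_1$. The history of $z$ is the left side of (4). If $w$ switches to $u_2$, it becomes the right side. Now include, in a separate component, an agent $z'$ whose history is the right side. After the switch $z\sim z'$, so by C this was also true before the switch.

For (5), use $k$ clones, each with its own supporters making up $g$. Let $w$ vote for all $k$ clones and then switch to just one. The same argument applies.

*Step 2: cancellation.* We claim that for all histories $g,h,c$,

$$g\succeq h\iff g+c\succeq h+c.\tag{6}$$

It suffices to treat a single term $c$. If $c=[b]_1$, then (2), (4) and (2) give

$$g\succeq h\iff[g]_1+[c]_1\succeq[h]_1+[c]_1\iff[g+c]_1+[0]_1\succeq[h+c]_1+[0]_1\iff g+c\succeq h+c.$$

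Now let $c=[b]_k$ and $c'=[b]_1$. If $g\succeq h$, then $g+c'\succeq h+c'$ by the case just proved. By (2),

$$[g+c']_1+(k-1)[g]_1\succeq[h+c']_1+(k-1)[h]_1.$$

By (5), this says $k[g+c]_1\succeq k[h+c]_1$, and WT then forces $g+c\succeq h+c$. The same chain with strict comparisons shows that $g\succ h$ implies $g+c\succ h+c$. Totality gives (6).

By (6), $\mathcal H/\!\sim$ is a totally ordered cancellative commutative monoid. It embeds in the ordered space $\Gamma$ of formal quotients $(g-h)/n$ with $n\ge1$. By (2), $e>0$.

*Step 3: linearity.* Put $\varphi(h)=[h]_1-e$. By (2), $\varphi$ is well defined on indifference classes and strictly increasing. Also $\varphi(0)=0$. Identity (4) reads $\varphi(g+[b]_1)=\varphi(g)+\varphi([b]_1)$. Substituting this into (5) gives

$$\varphi(g+[b]_k)=\varphi(g)+\tfrac1k\varphi([b]_1).$$

Taking $g=0$ shows that $\varphi([b]_k)=\frac1k\varphi([b]_1)$. Hence $\varphi(g+c)=\varphi(g)+\varphi(c)$ for every term $c$, and $\varphi$ is additive. It therefore extends to a strictly increasing linear map $L$ on $\Gamma$. Finally, $L(k[b]_k)=L([b]_1)$ and $L$ is injective, so $k[b]_k=[b]_1=e+Lb$. ∎

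### 3.3 The damping factor

We pass to real numbers by a standard device of measurement theory (Krantz *et al.* 1971). Fix a *unit* $\eta>0$ in an ordered space. Call $x$ *finite* if $-n\eta\le x\le n\eta$ for some $n$, and in that case put

$$\nu(x)=\sup\{q\in\mathbb Q:\ q\eta\le x\}.$$

The finite elements form a subspace on which $\nu$ is $\mathbb Q$-linear and weakly increasing. In particular, $\nu(x)>\nu(y)$ implies $x>y$.

**Lemma 3.** *Let $L$ be linear and strictly increasing, and let $f\in\mathbb Q[t]$ be nonzero.*

*(a) If $L\eta$ is finite and $d=\nu(L\eta)$, then $d\ge0$, and for every finite $x$ the element $Lx$ is finite with $\nu(Lx)=d\,\nu(x)$. Hence $\nu(f(L)\eta)=f(d)$.*

*(b) If moreover $d=0$, then $f(L)\eta$ has the sign of the lowest nonzero coefficient of $f$.*

*(c) If $L\eta$ is not finite, then $f(L)\eta$ has the sign of the leading coefficient of $f$.*

**Proof.** (a) We have $L\eta>0$. If $q\eta\le x\le q'\eta$, then $qL\eta\le Lx\le q'L\eta$. Let $q$ and $q'$ tend to $\nu(x)$.

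(b) Write $f=t^jg$ with $g(0)\ne0$. By (a), $g(L)\eta$ has the sign of $g(0)$, and $L^j$ preserves signs.

(c) Here $L\eta>q\eta$ for every rational $q$. Hence $L^{j+1}\eta>qL^j\eta$ for all $j$ and $q$, so the leading term dominates. ∎

**Proof of Theorem 2.** Take $\eta=e$. The agent $z$ in A1 has history $Ne$. So A1 says that every agent, and hence every history, is ranked no higher than some $Ne$. Since $0<Le<[e]_1$, the element $Le$ is finite. Put $d=\nu(Le)$. By (3) and Lemma 3,

$$\nu([b]_k)=\frac{1+d\,\nu(b)}{k}.\tag{7}$$

We first show that $d<1$. Consider two agents who vote only for each other, and let $h_0=0$ and $h_{r+1}=[h_r]_1$. By WT and induction, both agents are ranked at least as high as every $h_r$. By A1, the numbers $\nu(h_r)=1+d+\dots+d^{r-1}$ are bounded. Hence $d<1$.

Now let $G$ be any graph. Its agents may have no histories, so we bound each of them from both sides. Choose $N$ with $v\preceq Ne$ for all $v$. Put $a_0(v)=0$ and $b_0(v)=Ne$, and define

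$$a_{r+1}(v)=\sum_{w\in R(v)}[a_r(w)]_{\deg(w)},\qquad b_{r+1}(v)=\sum_{w\in R(v)}[b_r(w)]_{\deg(w)}.\tag{8}$$

By WT and induction, $a_r(v)\preceq v\preceq b_r(v)$ for all $r$ and $v$. By (7), the vectors $\nu(a_r(\cdot))$ and $\nu(b_r(\cdot))$ are successive iterates of the contraction in (1). Both therefore converge to $s^d$. If $s^d_u>s^d_v$, then $\nu(a_r(u))>\nu(b_r(v))$ for large $r$, and

$$u\succeq a_r(u)\succ b_r(v)\succeq v.$$

For uniqueness, let $d<m/n<d'$. Agents with histories $[ne]_1$ and $(m+1)e$ have $s^d$-scores $1+nd$ and $1+m$. So $s^d$ and $s^{d'}$ order them in opposite ways, and no rule refines both. ∎

### 3.4 Ties

**Proof of Theorem 1, necessity.** Assume A, and let $d$ be given by Theorem 2. We show that agents with equal scores are tied. A new vote for $v$ can in general raise another agent's score by more than it raises $v$'s. The following argument, a form of the rank monotonicity of PageRank (Chien *et al.* 2004), excludes this when the two scores are equal.

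Give each edge $(w,y)$ the weight $d/\deg(w)$, and give a walk the product of its edge weights. Let $\gamma(y,z)$ be the total weight of the walks from $y$ to $z$, where a walk of length zero has weight 1. Then $p_z=1+ds_z=\sum_y\gamma(y,z)$.

Let $u\ne v$ satisfy $s_u=s_v$. Let $F\ge1$ be the total weight of the walks that end at $v$ and do not visit it earlier. Cutting walks at their first visit to $v$ gives

$$p_v=F\,\gamma(v,v),\qquad p_u\ge1+F\,\gamma(v,u).$$

The term 1 counts the walk of length zero at $u$. Since $p_u=p_v$, we get $\gamma(v,u)<\gamma(v,v)$.

The operation in A2 raises the score of each old agent $y$ by $\gamma(v,y)/k$. For every $k$, it therefore makes the score of $v$ exceed that of $u$, and Theorem 2 gives $v\succ u$ in the enlarged graph. By A2, $u\succ v$ is impossible in the original graph. By symmetry, $u\sim v$.

Thus the rule is induced by $s^d$. Finally, WT gives $[e]_1\succ[0]_1$, that is, $1+d>1$. Hence $d>0$. ∎

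### 3.5 PageRank satisfies the postulates

**Proof of Theorem 1, sufficiency.** Each summand in (1) is positive and strictly increasing in $s_w$, which gives WT. The equations of disjoint graphs are separate, which gives I. The agent $z$ in A1 has score $N$. The operation in A2 changes the old scores by $O(1/k)$.

For C, let $B$ be the common ballot of the clones, and put $Y=\sum_{c\in C}s_c$. For $y\notin C$, let $\theta_y$ be the fraction of $y$'s ballot that lies in $C$, with $\theta_y=0$ for an empty ballot. Then

$$Y=\sum_{y\notin C}\theta_y(1+ds_y),\qquad s_v=\sum_{y\in R(v)\setminus C}\frac{1+ds_y}{\deg(y)}+\frac{|C|+dY}{|B|}\quad(v\notin C),$$

where the last fraction is present only if $v\in B$. This *merged system* is again an $\ell_1$ contraction, so it determines $Y$ and all the scores outside $C$. The change of ballot in C alters none of its coefficients. ∎

A single tie can now fix the damping factor. The customary value $d=0.85$ results from requiring $[20e]_1\sim18e$. In words, one supporter backed by twenty newcomers is worth eighteen newcomers.

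## 4 Unweighted transitivity

Tennenholtz's transitivity postulate **[T]** is WT with the condition on degrees deleted. As in WT, we include the requirement that equally important supports give equal ranks.

Given I, postulate T is incompatible with C: it ties $[0]_2$ with $[0]_1$, contrary to (3). We therefore pair it with **Weak Independence of Clones [WC]**, the special case of C in which $w$ casts exactly one vote both before and after the change.

Under T, I and WC, histories need no subscripts. Lemma 1 is unchanged, and (4) uses only WC. The parts of the proof of Lemma 2 with $k=1$ then give $[b]=e+Lb$.

Order formal power series in $t$ by the lowest-order coefficient at which they differ. For a sign $\sigma$ and positive weights $\omega_w$, let $X$ be the unique power series solution of

$$X_v=\sigma\sum_{w\in R(v)}\omega_w\,(1+tX_w).\tag{9}$$

When $\sigma=+1$ and $\omega\equiv1$, the coefficient of $t^{j-1}$ in $X_v$ is the number of walks of length $j$ ending at $v$. The induced *walk-counting rule* compares in-degrees first, then walks of length two, and so on.

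**Theorem 3.** *The walk-counting rule satisfies T, I, WC and A1. Every rule satisfying these postulates refines it, and coincides with it on acyclic graphs.*

**Proof.** Each series $1+tX_w$ is positive and strictly increasing in $X_w$, which gives T. Postulates I and A1 are immediate. WC follows from the merged system as in Section 3.5, which is now solved uniquely one coefficient at a time.

Conversely, A1 again makes $d=\nu(Le)$ well defined. Fix $n\ge1$, and let $h_0=0$ and $h_{r+1}=n[h_r]$. In the complete graph on $n+1$ agents, T ranks every agent at least as high as every $h_r$. So the sequence given by $\nu(h_{r+1})=n+nd\,\nu(h_r)$ is bounded, and $nd<1$. Since $n$ is arbitrary, $d=0$.

A history $h$ equals $X_h(L)e$, where $X_h$ is the polynomial that (9) assigns to an agent with history $h$. By Lemma 3(b), histories are ordered exactly as their polynomials are. This settles acyclic graphs.

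In a general graph, form the bounds (8). By induction, the polynomials of $a_r(v)$ and $b_r(v)$ agree with $X_v$ modulo $t^r$. If $X_u>X_v$, then $u\succeq a_r(u)\succ b_r(v)\succeq v$ for large $r$. ∎

## 5 Reputation systems with negative feedback

Each edge now carries a sign, which ballots record. In the *negative setting* all signs are $-$, and in the *complete setting* both signs are allowed. Let $R_g(v)$ and $R_b(v)$ be the agents who praise $v$ and who complain about $v$. The degree of an agent counts its edges of both signs.

WT now reads as follows. Suppose there are degree-preserving injections $R_g(v)\to R_g(u)$ and $R_b(u)\to R_b(v)$, each sending every agent to one ranked at least as high. Then $u\succeq v$. The comparison is strict if either injection is not onto, or sends some agent to one ranked strictly higher.

Deleting "degree-preserving" gives Tennenholtz's postulates BT and $T_c$ for the two settings. In C and WC, all edges leaving $w$, before and after the change, must have the same sign. Histories now have terms $[b]^\sigma_k$.

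**Lemma 4.** *In either setting, assume WT, I and C. Then histories map to an ordered space as in Lemma 2. For each available sign $\sigma$ there are $e_\sigma>0$ and a strictly increasing linear map $L_\sigma$ such that, for every history $b$,*

$$[b]^\sigma_k=\sigma\,\frac{e_\sigma+L_\sigma b}{k}\qquad\text{and}\qquad e_\sigma+L_\sigma b>0.\tag{10}$$

*Under unweighted transitivity, I and WC, the same holds with $k$ omitted.*

**Proof.** Lemma 1 holds with the same proof. Fix an available sign $\tau$ for the outer brackets in (4) and (5), that is, for the edges from the clones to $z$. Both identities hold for each available sign of $w$'s edges.

If $\tau=-$, the outer brackets reverse comparisons. In Step 2 of Lemma 2, each comparison is put into outer brackets once and taken out once, so (6) still holds.

Apply Step 3 to the strictly increasing function $\varphi_\tau(h)=\tau([h]^\tau_1-[0]^\tau_1)$. It shows that $\varphi_\tau$ extends to a linear map $L_\tau$, and that $k[b]^\sigma_k=[b]^\sigma_1$. Put $e_\sigma=\sigma[0]^\sigma_1$. Transitivity gives $\sigma[b]^\sigma_1>0$, which is the inequality in (10). ∎

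This inequality is what separates the two kinds of feedback. A complaint must do some harm however disreputable its author is, and the harm depends linearly on the author's standing. The dependence must therefore be infinitesimal. No Archimedean postulate is needed.

**Theorem 4.** *In the negative setting, let $X$ solve (9) with $\sigma=-1$ and $\omega_w=1/\deg(w)$. The rule induced by $X$ satisfies WT, I and C. Every rule satisfying these postulates refines it, and coincides with it on acyclic graphs. The same statements hold for BT, I and WC with $\omega\equiv1$.*

**Proof.** The postulates are verified as in Theorem 3.

Conversely, write $e=e_-$ and $L=L_-$, and take $e$ as the unit. Applying (10) to the history $b=n[0]^-_1=-ne$ gives $nLe<e$ for every $n$. Hence $\nu(Le)=0$. Each history $h$ equals $X_h(L)e$, so by Lemma 3(b) histories are ordered as their polynomials are. This settles acyclic graphs.

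In a general graph, transitivity gives $v\preceq b_0(v):=0$ for all $v$. It then gives $v\succeq a_0(v):=\sum_{w\in R_b(v)}[0]^-_{\deg(w)}$. Put

$$a_{r+1}(v)=\sum_{w\in R_b(v)}[b_r(w)]^-_{\deg(w)},\qquad b_{r+1}(v)=\sum_{w\in R_b(v)}[a_r(w)]^-_{\deg(w)}.$$

By induction, $a_r(v)\preceq v\preceq b_r(v)$, and the polynomials of both bounds agree with $X_v$ modulo $t^r$. We conclude as in Theorem 3. ∎

With $\omega\equiv1$, the induced rule is the discussion-based semantics that Amgoud and Ben-Naim (2013) introduced for ranking arguments. Theorem 4 identifies it as the unique coarsest rule satisfying BT, I and WC.

The theorem also gives an impossibility result: none of these rules satisfies the analogue of A2 for complaints. Take agents $u$ and $v$ with histories $[[0]^-_1]^-_1$ and $[0]^-_1$. Then $u\succ v$, but a new complaint about $u$, however diluted, reverses the comparison.

## 6 Reputation systems with both kinds of feedback

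In the complete setting, the new votes in A1 are positive.

**Theorem 5.** *Let a rule for the complete setting satisfy WT, I, C and A1. Then there are $\alpha,\beta\ge0$ with $\max(\alpha,\beta)=1$, and $d\in[0,1)$ with $\beta d=0$, such that the rule refines the solution of*

$$x_v=\sum_{w\in R_g(v)}\frac{\alpha+d\,x_w}{\deg(w)}-\sum_{w\in R_b(v)}\frac{\beta}{\deg(w)}.\tag{11}$$

*Every such triple $(\alpha,\beta,d)$ occurs. Under $T_c$, I, WC and A1, the same statements hold with $d=0$ and $x_v=\alpha|R_g(v)|-\beta|R_b(v)|$.*

The condition $\beta d=0$ is a dichotomy. If $d>0$, reputation flows along praise as in PageRank, and complaints received can only break ties. If $\beta>0$, feedback is counted, as in eBay's score, and the reputation of its authors can only break ties.

**Proof.** Use Lemma 4 with the unit $\eta=\max(e_+,e_-)$, and put $\alpha=\nu(e_+)$ and $\beta=\nu(e_-)$.

Suppose $\beta>0$, so that $\eta\le me_-$ for some $m$. Taking $b=-ne_-$ in (10) gives $nL_\sigma e_-<e_\sigma\le\eta$ for all $n$ and both signs. Hence $\nu(L_+\eta)=\nu(L_-\eta)=0$, and we put $d=0$.

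Suppose $\beta=0$, so that $\eta=e_+$. As in Theorem 2, A1 shows that $L_+\eta$ is finite and that $d=\nu(L_+\eta)<1$. The history $b=[ne_+]^-_1$ satisfies $b<-nL_-\eta$. So (10) gives $nL_-^2\eta<e_-\le\eta$ for all $n$. If $L_-\eta\ge\eta/m$ for some $m$, then $L_-^2\eta\ge\eta/m^2$, a contradiction. Hence $\nu(L_-\eta)=0$.

In both cases Lemma 3 shows that all histories are finite, with

$$\nu([b]^+_k)=\frac{\alpha+d\,\nu(b)}{k},\qquad\nu([b]^-_k)=-\frac{\beta}{k}.$$

Given a graph, A1 provides a common upper bound $b_0(v)=Ne_+$. Transitivity then provides the lower bound $a_0(v)=\sum_{w\in R_b(v)}[Ne_+]^-_{\deg(w)}$. Put

$$a_{r+1}(v)=\sum_{w\in R_g(v)}[a_r(w)]^+_{\deg(w)}+\sum_{w\in R_b(v)}[b_r(w)]^-_{\deg(w)},$$

and define $b_{r+1}$ by exchanging $a$ and $b$. Then $a_r(v)\preceq v\preceq b_r(v)$. The $\nu$-values of both bounds are iterates of the contraction in (11), so the rule refines $x$ as in Theorem 2.

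To realize a given triple, rank the agents by the power series solving

$$X_v=\sum_{w\in R_g(v)}\frac{\alpha+t+(d+t^2)X_w}{\deg(w)}-\sum_{w\in R_b(v)}\frac{\beta+t+t^2X_w}{\deg(w)}.$$

Since $d<1$, this system determines the coefficients one order at a time, and the constant term of $X_v$ is $x_v$.

Every numerator is strictly increasing in $X_w$. Every numerator is also positive. This is clear from its first two coefficients, except for praise when $d>0$; in that case $\beta=0$, $\alpha=1$ and $x_w\ge0$. Thus WT holds. Postulate I is immediate, and C follows by merging the clones as in Section 3.5.

The agent $z$ in A1 has $X_z=N(\alpha+t)$. If $\alpha>0$, this exceeds any given $X_v$ for large $N$. If $\alpha=0$, then $x_v\le0$ and the same conclusion holds.

In the unweighted case, delete the denominators throughout. When $\beta=0$, the complete-graph argument of Theorem 3 gives $d=0$. The rest of the proof is unchanged. ∎

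## 7 Discussion: dropping postulates

We return to positive feedback. Young (1975) showed that anonymous, neutral and consistent voting rules are lexicographic compositions of scoring rules, and that a continuity condition leaves a single scoring rule. The same pattern holds here on acyclic graphs, such as citation networks. On these graphs $s^d_v$ is a polynomial $s_v(d)$ with rational coefficients.

Define the sign of a nonzero polynomial *at $0$* as the sign of its lowest nonzero coefficient, and its sign *at $\infty$* as the sign of its leading coefficient. A *damping sequence* is a nonempty finite or infinite sequence of pairs $(d_i,\varepsilon_i)\in[0,\infty]\times\{\pm1\}$ with $\varepsilon_1=1$. Every $d_i$ that has a successor must be a positive algebraic number, and we write $m_i$ for its minimal polynomial.

The associated *composite PageRank rule* compares $u$ and $v$ as follows. Put $f=s_u-s_v$, and declare a tie if $f=0$. Otherwise, for $i=1,2,\dots$:

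1. If the sign of $f$ at $d_i$ is $\varepsilon_i$, output $u\succ v$. If it is $-\varepsilon_i$, output $v\succ u$.
2. Otherwise $f(d_i)=0$. Output a tie if $i$ is the last index. If it is not, replace $f$ by $f/m_i$ and continue.

The procedure halts because the degree of $f$ decreases.

**Theorem 6.** *A rule defined on acyclic graphs satisfies WT, I and C if and only if it is a composite PageRank rule.*

**Proof.** Lemmas 1 and 2 hold on this domain, since their constructions introduce no cycles. By (3), the history of $v$ equals $s_v(L)e$. So $u$ and $v$ are compared by the sign of $(s_u-s_v)(L)e$.

Put $e_1=e$. Given $e_i\ne0$, let $\varepsilon_i$ be its sign and take $\eta=\varepsilon_ie_i$ as the unit. Let $d_i=\nu(L\eta)$, or $d_i=\infty$ if $L\eta$ is not finite. End the sequence if $d_i$ is $0$, $\infty$ or transcendental. Otherwise put $e_{i+1}=m_i(L)e_i$, and end the sequence if this element is zero.

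Whenever the procedure reaches index $i$ with current polynomial $f$, we have $(s_u-s_v)(L)e=f(L)e_i$. By Lemma 3, every strict output is correct. A tie at the last index $i$ can occur only if $m_i$ divides $f$ and $e_{i+1}=0$, so it is correct too.

Conversely, fix a damping sequence, and let $\chi(f)\in\{-1,0,1\}$ be the outcome of the procedure on $f$. The polynomials that reach index $i$, together with $0$, form a subspace. On this subspace, step $i$ tests a linear functional, or a lexicographic list of them if $d_i\in\{0,\infty\}$. Hence $\chi$ defines a total preorder on $\mathbb Q[t]$ that is compatible with addition and positive scalars. Moreover, $\chi(tf)=\chi(f)$, and $\chi(f)=1$ for every nonzero $f$ with nonnegative coefficients.

With (1), these facts give WT. Postulates I and C hold because, by Section 3.5, the relevant scores are unchanged for every $d\in(0,1)$, and hence as polynomials. ∎

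**Proposition 7.** *None of WT, I, C, A1 and A2 can be omitted from Theorem 1.*

**Proof.** For each postulate we give a rule that satisfies the other four and is not a PageRank rule.

*Without WT.* Use $s^0$. It ties $[e]_1$ with $[0]_1$.

*Without I.* Use $s^{1/2}$ on acyclic graphs and $s^{1/3}$ on all others. The operations in C and A do not change whether a graph has a cycle. For C, this is because a closed walk through $w$ can be rerouted through any clone. Adding a disjoint cycle reverses the order of $[5e]_1$ and $3e$.

*Without C.* Use the solution of $x_v=\sum_{w\in R(v)}(1+x_w/2)/\deg(w)^2$. It ranks $2[0]_2$ below $[0]_1$.

*Without A1.* Place all agents whose weakly connected component is a directed cycle in one top class, and rank the others by $s^{1/2}$. A top agent has exactly one supporter, which is a top agent of degree one. No other agent has a top supporter. Hence WT holds, and I is clear. When $|C|\ge2$, no cycle component contains a member of $C$ or the agent $w$, so C holds. If $u\succ v$, then $v$ is not a top agent, so the operation in A2 preserves the top class and A2 holds. A two-cycle outranks every history $Ne$.

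*Without A2.* Use $s^{1/2}$ and break its ties by $s^{1/3}$. This rule refines $s^{1/2}$, but separates $[2e]_1$ from $2e$. ∎

## 8 Conclusion

Transitivity has appeared in several forms in the study of networks, including the recursive monotonicity of Sadler (2022). By itself it permits many rankings. Characterizations of particular recursive methods have typically started from numerical scores (Palacios-Huerta & Volij 2004; Wąs & Skibski 2021; 2023), from a prescribed statistic of each node (Bloch, Jackson & Tebaldi 2023), or from invariances that hold only without damping (Altman & Tennenholtz 2005).

We have shown that transitivity and two independence postulates already produce a linear structure. For positive feedback, the Archimedean postulate turns this structure into PageRank with a damping factor. For negative feedback, the structure forces counting. Versions of both systems that motivated the axiomatic study of reputation thus follow from the same principles.

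Theorem 6 covers only acyclic graphs, and Theorems 3 and 4 do not determine how ties may be broken in the presence of cycles. The example without A1 shows that cycles admit further rules. Classifying these rules remains open.

## References

Altman, A., and Tennenholtz, M. 2005. Ranking systems: The PageRank axioms. In *Proc. ACM Conference on Electronic Commerce*.

Altman, A., and Tennenholtz, M. 2008. Axiomatic foundations for ranking systems. *Journal of Artificial Intelligence Research* 31:473–495.

Amgoud, L., and Ben-Naim, J. 2013. Ranking-based semantics for argumentation frameworks. In *Proc. Scalable Uncertainty Management*.

Bloch, F.; Jackson, M. O.; and Tebaldi, P. 2023. Centrality measures in networks. *Social Choice and Welfare* 61. arXiv:1608.05845.

Brin, S., and Page, L. 1998. The anatomy of a large-scale hypertextual Web search engine. *Computer Networks and ISDN Systems* 30:107–117.

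Chien, S.; Dwork, C.; Kumar, R.; Simon, D. R.; and Sivakumar, D. 2004. Link evolution: Analysis and algorithms. *Internet Mathematics* 1(3):277–304.

Krantz, D. H.; Luce, R. D.; Suppes, P.; and Tversky, A. 1971. *Foundations of Measurement*, Vol. I. Academic Press.

Palacios-Huerta, I., and Volij, O. 2004. The measurement of intellectual influence. *Econometrica* 72:963–977.

Sadler, E. 2022. Ordinal centrality. *Journal of Political Economy* 130.

Tennenholtz, M. 2004. Reputation systems: An axiomatic approach. In *Proc. UAI*. arXiv:1207.4163.

Tideman, T. N. 1987. Independence of clones as a criterion for voting rules. *Social Choice and Welfare* 4:185–206.

Wąs, T., and Skibski, O. 2021. An axiom system for feedback centralities. In *Proc. IJCAI*. arXiv:2105.03146.

Wąs, T., and Skibski, O. 2023. Axiomatic characterization of PageRank. *Artificial Intelligence* 318. arXiv:2010.08487.

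Young, H. P. 1975. Social choice scoring functions. *SIAM Journal on Applied Mathematics* 28:824–838.
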